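\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\begin{document}

\title{Entropic barriers and relaxation times in the low-energy landscape of large $\pm J$ Ising spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A random walk on the lowest $k+1$ energy levels of a $\pm J$ Ising spin glass with $N$ spins is studied in any dimension $d\ge2$. For one $4\times4\times4$ sample and $k=2$, Klotz and Kobe found this walk to be several thousand times slower than that of an unstructured system, even at infinite temperature. We prove that for fixed $k$, in all but an exponentially small fraction of samples, the factor is at least of order $N^k$ in every valley that contains a ground state. At inverse temperature $\beta$, an extensive number of relaxation times exceed $cN(N+e^{4\beta})^k$, and the mean Hamming distance stays macroscopically far from equilibrium for that long. For growing cut-offs, up to $N^{1-\varepsilon}$ levels, the bound on the longest finite relaxation time is superpolynomial and reaches $\exp[c(\ln N)^{2-1/d}]$. For fixed $k$ the graph of microcanonical clusters contains a subdivided hypercube of dimension proportional to $N$.
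\end{abstract}

\section{Introduction}

A spin glass may relax slowly because it has to climb to high energies, or because it has to find one of very few passages among very many states. The second obstacle, the entropic barrier, is difficult to quantify. It depends on the exact arrangement of the states just above
\begin{equation}
E_0=\min_\sigma H(\sigma),\qquad H(\sigma)=-\sum_{\langle xy\rangle}J_{xy}\sigma_x\sigma_y,\qquad \sigma_x=\pm1,
\end{equation}
and in three dimensions even the computation of $E_0$ is NP-hard \cite{Bar}.

Klotz and Kobe \cite{KK} isolated the entropic effect for a cubic $\pm J$ sample with $N=64$. They enumerated all states up to the second excitation and let a walker move among them at infinite temperature. Its longest relaxation time was $\tau_1=3.36\cdot10^5$ steps, against $\tau_1^*=74$ for an unstructured system with the same number of states and the same mean number of neighbours. They also found closed paths between clusters of states, which a hierarchy does not allow. The dependence on size, sample, cut-off and temperature remained open.

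Later {\sl numerical} work described the saddle clusters of such samples \cite{KrK} and found exponentially many ground-state clusters \cite{Har}. States below an energy lid have been explored in other models as well \cite{Sib}. For flat-histogram sampling, a different walk that visits all energies, the measured round-trip times grow faster than a power of $N$. They are correlated with the ratio of the numbers of excited states and ground states \cite{Day,Ald}.

{\sl Analytical} results on entropic barriers mostly concern specially built models such as that of \cite{Rit}. Exponentially slow mixing at low temperature has been proved for the infinite-range spin glass \cite{Sel}, and for planar samples with four prescribed frustrated plaquettes \cite{GR}. For random short-range systems, lower bounds come from rare unfrustrated regions \cite{RSP,DRS,CMM}. The largest such region has volume of order $\ln N$, so at fixed temperature it slows the dynamics by less than any power of $N$. For $\pm J$ bonds there is the further difficulty, stressed in \cite{GNS}, of insulating a region from its surroundings. We know of no previous bound on the size dependence of the walk of \cite{KK}.

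The aim of this paper is to prove such bounds for typical large samples. We construct local bond patterns with an exactly prescribed barrier and use them to find closed paths in the landscape (section 2). We then show that a cut-off $k$ levels above $E_0$ gives
\[
\tau_1\ge cN\,(N+e^{4\beta})^k,\qquad \tau_1/\tau_1^*\ge cN^k,
\]
with $c>0$ independent of $N$ and $\beta$, and we treat cut-offs that grow with $N$ (section 3). The use of rare regions follows \cite{RSP,DRS}, and our patterns are special cases of the packets of spins in \cite{BMRU} that can be reversed at no cost. The new step is to make their barrier equal to the whole available energy. To reverse such a packet, the walker must remove every other excitation from the sample.

\section{Model}

The lattice is $(\mathbb Z/L\mathbb Z)^d$ with $d\ge2$ and $N=L^d$. The bonds are independent, with $J_{xy}=-1$ with probability $p\in(0,1)$ and $J_{xy}=1$ otherwise. In \cite{KK} exactly half of the bonds are negative. For $p=1/2$ that event has probability at least $1/(dN+1)$, so our results carry over with failure probabilities multiplied by $dN+1$.

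Up to a constant, $H$ is twice the number of unsatisfied bonds. A spin flip changes it by a multiple of $4$. Put
\[
\Omega_\kappa=\{\sigma: H(\sigma)\le E_0+4\kappa\}.
\]
States are neighbours if they differ in one spin. A {\sl valley} is a connected component of $\Omega_\kappa$. A {\sl microcanonical cluster} is a connected component of the states of one energy, and two such clusters are adjacent if they contain neighbouring states.

Throughout, $k\ge1$ is an integer, $A=A(d,p)$ is a sufficiently large constant, and
\begin{equation}\label{a}
a=\exp\bigl(-Ak^{d/(d-1)}\bigr),\qquad aN\ge1 .
\end{equation}
Thus $k$ may be fixed or may grow up to $(\ln N/A)^{1-1/d}$.

A {\sl line} is always parallel to a lattice axis, and $Q_r=\{x:|x|_\infty\le r\}$. If the spins in a cube of side $\ell$ differ across $g$ of its bonds, then
\begin{equation}\label{poin}
\text{at most $2\ell g$ of them have the minority sign.}
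\end{equation}
To see this, join each minority site to each of the at least $\ell^d/2$ majority sites by correcting the coordinates in order. Every such path crosses one of the $g$ bonds, and no bond is used more than $\ell^{d+1}$ times.

\paragraph{Cores.}
Take a box $D$ and orient every line that meets it. Make the bond through which each line enters $D$ negative, and all other bonds touching $D$ positive. Let the surrounding spins be $+$, and let $\eta$ be the pattern of spins in $D$. The unsatisfied bonds on a line are the sign changes in the sequence $(-,\eta_{\rm first},\dots,\eta_{\rm last},+)$. Call a bond $x\to y$ in $D$ a {\sl descent} if $\eta_x=+$ and $\eta_y=-$. The number of sign changes is one plus twice the number of descents on the line. Hence
\begin{equation}\label{core}
H=\text{const}+4h(\eta),\qquad h(\eta)=\text{number of descents}.
\end{equation}

Patterns with $h=0$ are called {\sl zero patterns}. They include the uniform patterns $\oplus$ and $\ominus$. If $\zeta$ is a zero pattern, every descent of the pointwise maximum $\eta\vee\zeta$ or minimum $\eta\wedge\zeta$ is a descent of $\eta$. So
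\begin{equation}\label{sub}
h(\eta\vee\zeta)\le h(\eta),\qquad h(\eta\wedge\zeta)\le h(\eta).
\end{equation}
The {\sl barrier} of the core is the smallest value of $\max h$ along a path of single flips from $\oplus$ to $\ominus$. Taking the maximum of such a path with $\zeta$ shows that every zero pattern can be reached from $\oplus$ without exceeding the barrier.

Let $b\ge3$ be the least integer with $(b-2)^{d-1}\ge48d(k+2)$, and put $V=b^d=O(k^{d/(d-1)})$.

\begin{lemma}\label{ivt}
For $D=\{1,\dots,b\}^d$, each of the integers $0,\dots,k+2$ is the barrier of some orientation.
\end{lemma}

\begin{proof}
If all lines point in the increasing direction, reversing the spins in lexicographic order creates no descent. The barrier is then $0$.

In the {\sl alternating} orientation, a line points in the increasing direction exactly when the sum of its fixed coordinates is even. Adjacent parallel lines are then opposite. Put $D^\circ=\{2,\dots,b-1\}^d$ and let $x\to y$ have an end in $D^\circ$. After one step from $y$ along an oriented transverse line, the orientations lead back to $x$ in two more steps. So the bond lies on a directed plaquette in $D$, and this plaquette contains a descent if $\eta_x\ne\eta_y$. A descent lies on at most $2(d-1)$ plaquettes. Therefore at most $8(d-1)h(\eta)$ bonds touching $D^\circ$ join unequal spins. With (\ref{poin}) this gives
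\begin{equation}\label{third}
h(\eta)\ge k+2\quad\text{if each sign occupies at least a third of }D^\circ .
\end{equation}
The alternating orientation thus has barrier at least $k+2$.

Reversing one line exchanges its descents and ascents, whose numbers differ by at most one. This changes every $h(\eta)$, and hence the barrier, by at most one. Pass from the first orientation to the second one line at a time.
\end{proof}

Five kinds of core are used.
\begin{itemize}
\item A {\sl free spin} is a single site, with $h\equiv0$.
\item A {\sl ring} is a $2\times2\times1\times\dots\times1$ box oriented as a cycle. Its only zero patterns are $\oplus$ and $\ominus$. Reversing its spins in cyclic order passes through three patterns with $h=1$.
\item A {\sl switch} is a cube from Lemma \ref{ivt} with barrier $k$.
\item A {\sl lock} is such a cube with barrier $k+1$.
\item A {\sl store} is the alternating cube in which the exit bond of one line through $D^\circ$ is also made negative.
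\end{itemize}
For a store, (\ref{core}) holds with $h$ increased by $1$ whenever the last spin of that line is $+$, so that $h(\ominus)=0$ and $h(\oplus)=1$. A store is {\sl loaded} if more than two thirds of $D^\circ$ is $+$. By the proof of Lemma \ref{ivt}, a pattern without descents is constant on $D^\circ$ and its neighbours. Together with (\ref{third}), this shows that a store with a majority of $+$ in $D^\circ$ has
\begin{equation}\label{store}
h\ge1,\qquad\text{and}\qquad h\ge k+2\ \text{ unless it is loaded.}
\end{equation}

\paragraph{Cells.}
The spins around a core are not fixed, so the core must be screened. Let $m\ge\Lambda b$, where $\Lambda=\Lambda(d)$ is a large integer. A {\sl cell} is a translate of $Q_{8m+1}$ with the bonds given in Appendix B. It has a core $D\subset Q_b$, and the only negative bonds in $Q_{3m}$ are those of the core.

Put $\theta=(m/2^d)^d$. A cell is {\sl ordered} with sign $s$ if fewer than $\theta$ spins in $Q_{3m}$ equal $-s$, and {\sl safely ordered} if fewer than $\theta-1$ do. Its pattern is then $\eta=s\sigma|_D$. It is {\sl clean} if $\sigma=s$ on $Q_{2m}\setminus D$, in which case (\ref{core}) applies. The next lemma is proved in Appendix B and holds whatever the bonds outside the cell are.

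\begin{lemma}\label{screen}
(a) In every state of $\Omega_{k+1}$, every cell is safely ordered.

(b) Let a cell be ordered with sign $s$, and let $B$ be a box with $D\subset B\subset Q_{m-1}$. Suppose that $\sigma\neq s$ somewhere on $Q_{2m}\setminus B$. Then reversing suitable spins $-s$ in $Q_{3m}\setminus B$ strictly lowers the energy and gives $\sigma=s$ on all of $Q_{2m}\setminus B$.
\end{lemma}

Define the excitation of an ordered cell as $\varphi=h(\eta)$ if it is clean, and $\varphi=h(\eta)+1$ otherwise. Cleaning the cell by (b) with $B=D$, and then inserting a zero pattern, lowers $H$ by at least $4\varphi$. For disjoint ordered cells it follows that
\begin{equation}\label{budget}
H(\sigma)\ge E_0+4\sum_{\rm cells}\varphi .
\end{equation}

Take $m=\Lambda b$. The lattice contains $\lfloor L/(16m+3)\rfloor^d$ disjoint blocks of side $16m+3$, which we divide evenly among the five kinds. Each block is, independently, a cell of its kind with probability at least $\min(p,1-p)^{d(16m+3)^d}$. For suitable $A_1(d,p)$ and $A\gg A_1$, the expected number of each kind is at least $16n$, where
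\begin{equation}\label{n}
n=\bigl\lceil N\exp(-A_1k^{d/(d-1)})\bigr\rceil\ \ge\ \max(aN,2k).
\end{equation}
By Chernoff's bound there are $n$ cells of each kind with probability at least $1-5e^{-2n}\ge1-e^{-aN}$. We fix these $5n$ cells. Nothing else about the disorder is used.

\paragraph{Valleys.}
Take any ground state. By (\ref{budget}) its cells are clean and carry zero patterns. Choose $j$ stores, $0\le j\le n$, and give them the pattern $\oplus$. The resulting state has energy $E_0+4j$, and we call its valley in $\Omega_{k+j}$ {\sl regular}. For $j=0$ the regular valleys are exactly the valleys of $\Omega_k$ that contain a ground state. The {\sl level} of a state in a regular valley is ${\rm lev}(\sigma)=(H(\sigma)-E_0)/4-j$.

\begin{lemma}\label{reg}
Throughout a regular valley all cells are safely ordered with constant signs, and the $j$ chosen stores are loaded. The sum of $\varphi$ over the other cells is at most ${\rm lev}(\sigma)$. In particular $0\le{\rm lev}(\sigma)\le k$.
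\end{lemma}

\begin{proof}
Each cell of the starting state looks as it does when at most one store has been changed. That state lies in $\Omega_1$, so the cell is safely ordered. Its sign is the original one, because the core is a small part of $Q_{3m}$.

Suppose that the first assertion holds for $\sigma$, and let $\sigma'$ be a neighbour in the valley. All cells of $\sigma'$ are ordered with the same signs, and each chosen store has $h\ge1$ by (\ref{store}). By (\ref{budget}) each of them has $h\le k+1$ and is therefore still loaded. Now take any cell. Clean all chosen stores other than this cell and give them zero patterns. This leads into $\Omega_{k+1}$ without changing the given cell, which is thus safely ordered by Lemma \ref{screen}(a).

Induction along paths proves the first assertion. The second follows from (\ref{store}) and (\ref{budget}).
\end{proof}

The closed paths seen in \cite{KK} can now be shown to be abundant.

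\begin{theorem}\label{land}
With probability at least $1-e^{-aN}$, the set $\Omega_k$ has at least $2^n$ valleys containing ground states, where $n\ge aN$. In every valley containing a ground state, the graph of microcanonical clusters contains the $n$-dimensional hypercube with each edge subdivided once. It therefore has at least $(n-2)2^{n-1}+1$ independent cycles.
\end{theorem}

\begin{proof}
Giving each lock of a ground state the pattern $\oplus$ or $\ominus$ produces $2^n$ ground states. By Lemma \ref{reg} a lock has $h\le k$ throughout a valley, so these states lie in different valleys.

Fix a ground state of a valley. Giving its rings the uniform signs $\xi\in\{\pm\}^n$ produces ground states $\sigma^\xi$ of the same valley. Rings are uniform in all ground states, so the $\sigma^\xi$ lie in different microcanonical clusters. Let $\xi$ and $\xi'$ differ only in ring $i$. The three intermediate states of its reversal lie in one cluster $X$ of level $1$, adjacent to the clusters of $\sigma^\xi$ and $\sigma^{\xi'}$.

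If ring $i$ is non-uniform in a state of level $1$, then by Lemma \ref{reg} it is clean with $h=1$, and all other rings are uniform. A flip at constant energy therefore leaves ring $i$ non-uniform and cannot change another ring. So $X$ determines $i$ and the signs of the other rings. Different edges of the hypercube thus give different clusters $X$.
\end{proof}

\section{Random Walk}

As in \cite{KK}, the walker moves from $\sigma$ to a neighbour $\sigma'\in\Omega_\kappa$ with probability
\begin{equation}
P(\sigma,\sigma')=\frac1N\min\bigl\{1,e^{-\beta(H(\sigma')-H(\sigma))}\bigr\},
\end{equation}
and otherwise stays. On a regular valley $\mathcal C$ the walk is reversible with respect to
\[
\pi(\sigma)=\frac{e^{-4\beta\,{\rm lev}(\sigma)}}{Z},\qquad Z=\sum_{\sigma\in\mathcal C}e^{-4\beta\,{\rm lev}(\sigma)} .
\]
Its eigenvalues are $1=\lambda_0>\lambda_1\ge\lambda_2\ge\dots$, and the positive ones define the relaxation times $\tau_i=-1/\ln\lambda_i$. Let $M_0$ be the number of states of level $0$ in $\mathcal C$. Scalar products and variances refer to $\pi$. The Dirichlet form is
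\[
\mathcal E(f)=\langle f,(1-P)f\rangle=\sum_{\{\sigma,\sigma'\}}\pi(\sigma)P(\sigma,\sigma')\,\bigl(f(\sigma)-f(\sigma')\bigr)^2 .
\]

\begin{theorem}\label{main}
Let $k$ and $a$ satisfy (\ref{a}). With probability at least $1-e^{-aN}$ the following holds for all $\beta\ge0$ and every regular valley, in particular for every valley of $\Omega_k$ that contains a ground state:
\begin{equation}\label{result}
\tau_1\ge\dots\ge\tau_n\ge N\bigl[a\,(N+e^{4\beta})\bigr]^k,\qquad n\ge aN .
\end{equation}
The unstructured system belonging to the valley has $\tau_1^*\le N/a$. Hence $\tau_1/\tau_1^*\ge a^{k+1}N^k$, also at $\beta=0$.
\end{theorem}

\begin{proof}
Let $S$ be the set of patterns of a switch that can be reached from $\oplus$ by paths with $h<k$. Then $\ominus\notin S$. Let $f_i$ be $1$ if the pattern of switch $i$ lies in $S$, and $0$ otherwise.

{\sl Passages.} Suppose that $\sigma,\sigma'\in\mathcal C$ are neighbours with $f_i(\sigma)=1$ and $f_i(\sigma')=0$. The signs of the cells are constant, so the flipped spin lies in the core of switch $i$. By the definition of $S$, this switch has $h\ge k$ in $\sigma'$. Lemma \ref{reg} then shows that $\sigma'$ has level $k$ and that the switch is clean with $h=k$. Moving its pattern through $S$ to $\oplus$ stays in $\mathcal C$ and ends at level $0$. So $\sigma'$ differs from a level-$0$ state of the same valley only on the core, and there are at most $V2^VM_0$ such pairs. Hence
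\begin{equation}\label{flux}
\mathcal E(f_i)\le V2^V\,\frac{M_0\,e^{-4\beta k}}{NZ}.
\end{equation}

{\sl States on both sides.} Mark one site in each ring. Let $G\subset\mathcal C$ consist of the states obtained from a state of level $0$ by flipping the marked spins of at most $k$ rings. Each flip raises the level by one, and the original state can be read off from the result. Since $\binom nr\ge\binom kr(n/k)^r$ for $r\le k\le n$,
\begin{equation}\label{mass}
\pi(G)=\frac{M_0}{Z}\sum_{r=0}^k\binom nr e^{-4\beta r}\ \ge\ \frac{M_0\,e^{-4\beta k}}{Z}\Bigl(e^{4\beta}+\frac nk\Bigr)^k .
\end{equation}
The barrier of a switch does not exceed $k$. At level $0$ its pattern can therefore be replaced by any zero pattern without leaving $\mathcal C$. Conditionally on $G$, the patterns of the switches are thus independent and uniform on the zero patterns. Each $f_i$ then takes both values with probability at least $2^{-V}$. For $F=c_0+\sum_{i=1}^nc_if_i$ we obtain
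\begin{equation}\label{var}
{\rm Var}\,F\ge\pi(G)\,{\rm Var}(F\mid G)\ge\pi(G)\,2^{-V-1}\sum_{i=1}^nc_i^2 .
\end{equation}

{\sl Eigenvalues.} A flip changes at most one $f_i$, so $\mathcal E(F)=\sum_{i=1}^nc_i^2\,\mathcal E(f_i)$. The unknown quantities $M_0$ and $Z$ cancel between (\ref{flux}) and (\ref{mass}), which leaves
\[
\mathcal E(F)\le\delta\,{\rm Var}\,F\le\delta\langle F,F\rangle,\qquad
\delta=\frac{2V4^V}{N\,(e^{4\beta}+n/k)^k}.
\]
By (\ref{var}) the functions $F$ form a space of dimension $n+1$. The min-max principle gives $\lambda_n\ge1-\delta$.

For large $A$ we have $a\le n/(4kNV4^V)$ by (\ref{n}). Then $1/(2\delta)$ is at least the right side of (\ref{result}), which is at least $1$. So $\delta\le1/2$ and $\tau_n\ge1/(2\delta)$. The bound on $\tau_1^*$ is derived in Appendix A.
\end{proof}

The stores extend this result to much higher cut-offs.

\begin{corollary}
Fix $0<\varepsilon<1$ and put $k_N=\lfloor(\varepsilon\ln N/A)^{1-1/d}\rfloor$. With probability tending to one, for all $\beta\ge0$ and all integers $1\le\kappa\le N^{1-\varepsilon}$, the largest eigenvalue below $1$ of the walk on $\Omega_\kappa$ has relaxation time at least
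\[
N^{\,1+(1-\varepsilon)\min(\kappa,\,k_N)} .
\]
For $\kappa\ge k_N$ this is at least $\exp[c(\ln N)^{2-1/d}]$ with $c=c(d,p,\varepsilon)>0$.
\end{corollary}

\begin{proof}
Take $k=\min(\kappa,k_N)$ and $j=\kappa-k$. Then $a\ge N^{-\varepsilon}$ and $j\le aN\le n$, so $\Omega_\kappa$ has a regular valley to which (\ref{result}) applies. The total failure probability is at most $k_N\exp(-N^{1-\varepsilon})$.
\end{proof}

A slow mode could have negligible weight in the quantity that is observed. In \cite{KK} this quantity is $q_\sigma(t)$, the equilibrium mean of the Hamming distance from the starting state $\sigma$ minus its mean at time $t$. Let $\bar q(t)=\sum_\sigma\pi(\sigma)q_\sigma(t)$.

\begin{theorem}\label{ham}
Fix $k$. There is $c=c(d,p,k)>0$ such that for large $N$, with probability at least $1-e^{-cN}$, the following holds for all $\beta\ge0$ and every valley of $\Omega_k$ that contains a ground state:
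\[
\bar q(t)\ge cN\qquad\text{for all even }\ t\le cN\,e^{4\beta k}Z/M_0 .
\]
This range of times extends at least to a constant times $N(N+e^{4\beta})^k$.
\end{theorem}

\begin{proof}
Use cells with $m=\max(\Lambda b,\,2b+k+2)$. The lemmas and (\ref{flux}), (\ref{mass}) remain valid, with $n$ still proportional to $N$. The last assertion is (\ref{mass}) together with $\pi(G)\le1$.

Consider one switch, say with sign $+$. Put $B=Q_{2b+k+1}$ and $R=B\setminus D$, and let $\sigma\in\mathcal C$. By Lemma \ref{screen}(b), some state of $\Omega_k$ agrees with $\sigma$ on $B$ and is $+$ around $B$. Setting $B$ to $+$ in that state raises the energy on no line, since a line meeting $D$ has at least one unsatisfied bond. It gains at least $4$ on each line that misses $D$ and has a minus spin in $B$. So there are at most $k$ lines of the latter kind.

A {\sl segment} of $R$ is a maximal run of consecutive sites of $R$ on a line. It has at least $b+k+1$ sites. Of the lines through these sites in a fixed transverse direction, at most $b$ meet $D$. Hence every segment of $R$ contains a plus spin of $\sigma$.

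For a zero pattern $\zeta$, let $\Phi_\zeta$ set $R$ to $+$ and $D$ to $\zeta$. By Lemma \ref{seg} of Appendix B and (\ref{core}), $\Phi_\zeta$ does not raise the energy on $\mathcal C$. It maps neighbours to equal or neighbouring states, and it maps the ground states of $\mathcal C$ into $\mathcal C$. Therefore $\Phi_\zeta(\mathcal C)\subset\mathcal C$. It follows that, conditionally on $\varphi=0$, the pattern of the switch has the uniform law $\mu$ on zero patterns. By Lemma \ref{reg}, at least $n/2$ switches have $\pi(\varphi>0)\le2k/n$. We keep only these.

By (\ref{sub}) the zero patterns in $S$ are closed under $\wedge$. Their least element is not $\ominus$, so all of them are $+$ at some site $x$. Under $\mu$, the covariance of $\eta_x$ with the indicator of $S$ is $2\mu(S)\mu(\eta_x=-)\ge2\cdot4^{-V}$. Write $g_x$ for $\sigma_x$ minus its $\pi$-mean. For large $N$ we get $|\langle g_x,f_i\rangle|\ge4^{-V}$.

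For even $t$ and $|\lambda|\le1$ one has $(1-\lambda^{t/2})^2\le t(1-\lambda)$, so $\|f_i-P^{t/2}f_i\|^2\le t\,\mathcal E(f_i)$. Since $\|f_i\|\le1$ and $\|g_x\|\le1$,
\[
\|P^{t/2}g_x\|\ge|\langle g_x,P^{t/2}f_i\rangle|\ge4^{-V}-\sqrt{t\,\mathcal E(f_i)} .
\]
By (\ref{flux}) this is at least $4^{-V}/2$ in the stated range of $t$, if $c$ is small. Finally, the Hamming distance is $\frac12\sum_y(1-\sigma_y\sigma'_y)$, so
\[
\bar q(t)=\frac12\sum_y\|P^{t/2}g_y\|^2\ge\frac{n}{16^{V+1}} .\qedhere
\]
\end{proof}

\section{Conclusions}

Both observations of \cite{KK} hold for typical large samples, and both become stronger with size. The cluster graph has exponentially many independent cycles. The walk on the lowest $k+1$ levels is slower than the unstructured one by a factor of order $N^k$ at least.

At $\beta=0$ the sum $Z$ is the number of states in the valley. Theorem \ref{ham} then says that the walker faces a barrier as large as the entropy difference $\ln(Z/M_0)$ between the whole valley and its ground states. A ratio of this type was found empirically to govern flat-histogram sampling \cite{Day,Ald}.

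The bound (\ref{result}) passes from entropic to activated behaviour at $e^{4\beta}\approx N$, and its power of $e^{4\beta}$ cannot be improved. Indeed, all Boltzmann weights in the valley lie between $e^{-4\beta k}$ and $1$. Comparing Dirichlet forms and variances gives $1-\lambda_1(\beta)\ge e^{-4\beta k}(1-\lambda_1(0))$. So $\beta^{-1}\ln\tau_1\to4k$ as $\beta\to\infty$.

For $N=64$ and $k=2$, the powers $N^3\approx2.6\cdot10^5$ and $N^2\approx4.1\cdot10^3$ are close to the values $\tau_1=3.36\cdot10^5$ and $\tau_1/\tau_1^*\approx4.5\cdot10^3$ of \cite{KK}. This is only suggestive, because our constants are poor and the theorems do not apply to so small a sample.

The mechanism is local and works for all $p$ and $d\ge2$, so it does not indicate spin-glass order. We have no matching upper bound in $N$, and extended excitations may produce still longer times. For $\kappa>k_N$ the slow valley in the Corollary lies above the ground level, and the relaxation time of the ground-state valleys at such cut-offs remains open.

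\appendix
\section*{Appendix A - Unstructured Systems}

The reference system of \cite{KK} is a diluted subcube of dimension $\Delta\le N$. It has the same number of states and the same mean number $z$ of neighbours as the given system. Its time $\tau_1^*$ is defined by the recursion
\[
\rho_i(t+1)=\Bigl(1-\frac zN\Bigr)\rho_i(t)+\frac{z}{\Delta N}\bigl[i\,\rho_{i-1}(t)+(\Delta-i)\,\rho_{i+1}(t)\bigr]
\]
for the probability of a state at distance $i=0,\dots,\Delta$ from the start. This map sends $i^r$ to $(1-2rz/(\Delta N))\,i^r$ plus lower powers. Its eigenvalues are therefore $1-2rz/(\Delta N)$ for $r=0,\dots,\Delta$, and
\[
\tau_1^*=-\frac1{\ln\bigl(1-2z/(\Delta N)\bigr)}\le\frac{N^2}{2z}.
\]
The values $N=64$, $\Delta=18$, $z=7.7$ reproduce $\tau_1^*\approx74$.

By Lemma \ref{reg}, every state of a regular valley has at least $n-k$ clean cells with a free spin. Hence $z\ge n-k\ge aN/2$ and $\tau_1^*\le N/a$.

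\section*{Appendix B - Screening of a Core}

Let $\|x\|$ be the sum of the two largest of $|x_1|,\dots,|x_d|$, and put $W=\{x:\|x\|\le8m\}$. The outer neighbours $y$ of $W$ have $\|y\|=8m+1$. Call $y$ {\sl generic} if its second largest absolute coordinate exceeds the third largest by at least $2$. For $d=2$ the third is taken as $0$. There are $O(m^{d-2})$ non-generic outer neighbours, because their $d-2$ smallest coordinates leave boundedly many choices for the other two.

A generic $y$ has exactly two neighbours $y',y''$ in $W$, obtained by lowering one of its two largest absolute coordinates. Lowering both gives a site $\hat y$ that completes a plaquette and determines $y$. Since $\|\hat y\|=8m-1$ and $\|y'\|=\|y''\|=8m$, these plaquettes have no bonds in common and do not meet $Q_{3m}$.

In a cell, one of the bonds $yy'$, $yy''$ is negative for each generic $y$, so all these plaquettes are frustrated. Apart from these and the negative bonds of the core, all bonds in $Q_{8m+1}$ are positive.

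\begin{lemma}\label{seg}
Let all bonds inside a set $R$ be positive, and let every segment of $R$ contain a plus spin. Then setting $R$ to $+$ does not raise the energy. It lowers the energy if some segment has a minus spin between two plus spins.
\end{lemma}

\begin{proof}
Each bond touching $R$ is an inner bond or an end bond of exactly one segment. An end bond changes only if the spin at that end is minus. The segment has at least as many unsatisfied inner bonds as minus ends, and at least two more if it has a minus spin between two plus spins. All inner bonds become satisfied.
\end{proof}

\begin{proof}[Proof of Lemma \ref{screen}]
(a) Let $\sigma\in\Omega_{k+1}$ have $u$ unsatisfied bonds in $Q_{3m}$, and set $W$ to $+$. Each frustrated plaquette had at least one unsatisfied bond and now has exactly one. Any other unsatisfied bond touching $W$ is now one of the $\nu\le db^{d-1}+1$ negative bonds of the core, or ends at a non-generic site. The energy cannot fall by more than $4(k+1)$, so
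\[
u\le2(k+1)+\nu+O(m^{d-2}).
\]
The spins of $\sigma$ differ across at most $u+\nu$ bonds of $Q_{3m}$. As $k+1\le b^{d-1}$ and $m\ge\Lambda b$, this number is $O(m^{d-1}/\Lambda)$, with a constant depending only on $d$. By (\ref{poin}) the minority has $O(m^d/\Lambda)$ sites. This is less than $\theta-1$ for large $\Lambda$.

(b) Let $s=+$. Among the states obtained from $\sigma$ by reversing some minus spins in $Q_{3m}\setminus B$, let $\tilde\sigma$ be any one of least energy. It suffices to show that $\tilde\sigma=+$ on $Q_{2m}\setminus B$, since then $\sigma$ itself is not a minimizer.

We first use a lattice form of the standard density estimate for minimal surfaces \cite{Giu}. Suppose that $\tilde\sigma_x=-$ at a site with $|x|_\infty=2m$. For $0\le r\le m$ let $X_r$ be the set of minus sites in $x+Q_r$, and put $v_r=|X_r|$. These cubes lie in $Q_{3m}\setminus B$ and contain only positive bonds.

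For $r<m$, at least $2d\,v_r^{1-1/d}$ bonds leave $X_r$, by the isoperimetric inequality \cite{LW}. At most $v_{r+1}-v_r$ of them lead to minus sites, because a site outside a cube has at most one neighbour in it. Reversing $X_r$ cannot lower the energy, so at least half of the bonds leaving $X_r$ lead to minus sites. Hence
\[
v_{r+1}\ge v_r+d\,v_r^{1-1/d}\ge\bigl(v_r^{1/d}+2^{-d}\bigr)^d .
\]
Starting from $v_0=1$, this gives $v_m>\theta$, although the cell is ordered. So $\tilde\sigma=+$ wherever $|x|_\infty=2m$.

Every segment of $R=Q_{2m}\setminus B$ reaches this surface and thus contains a plus spin. Since $B$ is a box, every site of $R$ lies on a line missing $B$, and the corresponding segment has plus spins at both ends. By Lemma \ref{seg}, a minus spin in $R$ would contradict the minimality of $\tilde\sigma$.
\end{proof}

\end{document}
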